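\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}

\title{Unmixing the mixed volume by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T.~Chen found conditions on $n$ polytopes in $\R^n$ that force their mixed
volume to be $n!$ times the volume of their joint convex hull. We give a short
proof that uses nothing about mixed volume beyond the polynomial that defines
it. Inclusion--exclusion expresses the mixed volume as a limit of integrals of
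step functions on the convex hull. These functions tend to $n!$ in the
interior, and Chen's conditions make their mass near the boundary tend to
zero. The proof allows real coordinates and extends to the semi-mixed case.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $Q_1,\dots,Q_n\subset\R^n$ be convex polytopes. The volume of
$t_1Q_1+\dots+t_nQ_n$ is a polynomial in $t_1,\dots,t_n\ge0$, whose coefficient
at $t_1\cdots t_n$ is the \emph{mixed volume} $\MV(Q_1,\dots,Q_n)$. By
Bernshtein's theorem \cite{Bernshtein}, mixed volumes count the roots in the
complex torus of generic sparse polynomial systems. To speed up such counts,
Chen \cite{Chen} asked when each $Q_i$ can be replaced by
$Q=\conv(Q_1\cup\dots\cup Q_n)$, so that only one ordinary volume has to be
computed.

\begin{example}
Let $Q_1$ and $Q_2$ be the diagonals of the unit square $Q$. Then
$t_1Q_1+t_2Q_2$ is a rectangle of area $2t_1t_2$, so
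$\MV(Q_1,Q_2)=2=2!\vol_2(Q)$, although neither diagonal has any area.
\end{example}

We shall prove the two main theorems of \cite{Chen}. They are stated there for
rational points, a restriction that we do not need.

\begin{theorem}[Chen]\label{thm:a}
Let $S_1,\dots,S_n\subset\R^n$ be nonempty finite sets and let
$Q=\conv(S_1\cup\dots\cup S_n)$. If each $S_i$ meets all proper faces of $Q$ of
positive dimension, then
\begin{equation}\label{eq:main}
  \MV(\conv S_1,\dots,\conv S_n)=n!\vol_n(Q).
\end{equation}
\end{theorem}

\begin{theorem}[Chen]\label{thm:b}
Let $S_1,\dots,S_n\subset\R^n$ be nonempty finite sets and let
$Q=\conv(S_1\cup\dots\cup S_n)$. For a face $F$ of $Q$, put
$I(F)=\{i\mid F\cap S_i\neq\varnothing\}$. Then \eqref{eq:main} holds provided
that each face $F$ of positive dimension has at least one of these properties:
\begin{itemize}
\item[\textup{(A)}] $I(F)=\{1,\dots,n\}$;
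\item[\textup{(B)}] some $S_i$ has exactly one point in $F$;
\item[\textup{(C)}] one coordinate subspace of dimension $|I(F)|$ contains all
the sets $F\cap S_i$, and the projection of $F$ to it has dimension below
$|I(F)|$.
\end{itemize}
\end{theorem}

A short induction (Lemma~\ref{lem:count}) reduces both theorems to the
following known statement.

\begin{proposition}\label{pro:main}
Let $Q_1,\dots,Q_n$ be polytopes contained in an $n$-dimensional polytope
$Q\subset\R^n$. If each proper face $F$ of $Q$ meets more than $\dim F$ of them,
then $\MV(Q_1,\dots,Q_n)=n!\vol_n(Q)$.
\end{proposition}

Chen's proofs are algebraic: they apply Bernshtein's two theorems to generic
linear combinations of Laurent polynomials. Rojas \cite[Corollary~9]{Rojas} had
earlier used root counts to decide when nested tuples of rational polytopes
have the same mixed volume. Proposition~\ref{pro:main} and its converse are
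\cite[Corollary~3.7]{BS} of Bihan and Soprunov. Selyanin \cite{Selyanin} traces
this criterion to Esterov, recalls a proof through toric varieties, and treats
a related class of tuples by regular subdivisions.

The simplest earlier proof that we know is that of Bihan and Soprunov, which is
close to an argument of Soprunov and Zvavitch for a simplex $Q$
\cite[Theorem~2.6]{SZ}. It exchanges the polytopes one at a time. It is short
once three results of Brunn--Minkowski theory are available: monotonicity, the
recursion for mixed volume in terms of support functions and mixed volumes of
faces, and Minkowski's criterion for a mixed volume to be positive.

Our contribution is a direct proof, about a page long, that needs none of
these results. It involves no root counts, no mixed subdivisions, and no faces
of any polytope other than $Q$. It also explains the hypothesis. For a small
$\eps>0$, the mixed volume is approximately the integral of a step function on
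$Q$ that is close to $n!$ away from the boundary. Near a face $F$ that meets $m$
of the polytopes, this function is $O(\eps^{m-n})$ on a region of volume
$O(\eps^{n-\dim F})$. The face is therefore negligible as soon as $m>\dim F$.
Extracting a mixed volume by an alternating sum is classical (see
\cite[\S5.1]{Schneider}). We have not seen the weighted sum \eqref{eq:w} below,
or its use for this problem, elsewhere.

In \S\ref{sec:motivation} we carry out the argument for the square.
\S\ref{sec:prelim} fixes notation, and \S\ref{sec:proofs} contains the proofs.
\S\ref{sec:semi} extends the method to Chen's semi-mixed corollary.

\section{A motivating example}\label{sec:motivation}

Return to the square and its diagonals. For $J\subseteq\{1,2\}$, shrink $Q$
slightly toward the diagonals indexed by $J$, by setting
$K_J=(1-\eps|J|)Q+\eps\sum_{j\in J}Q_j$. Shrinking toward a diagonal cuts off
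the two corners that it misses and changes nothing else
(Figure~\ref{fig:square}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.9]
  \begin{scope}
    \filldraw[fill=gray!25] (0,0) rectangle (1,1);
    \node at (.5,-.2) {$K_\varnothing$};
  \end{scope}
  \begin{scope}[xshift=1.5cm]
    \draw[dotted] (0,0) rectangle (1,1);
    \filldraw[fill=gray!25] (0,0)--(.8,0)--(1,.2)--(1,1)--(.2,1)--(0,.8)--cycle;
    \draw[dashed] (0,0)--(1,1);
    \node at (.5,-.2) {$K_{\{1\}}$};
  \end{scope}
  \begin{scope}[xshift=3cm]
    \draw[dotted] (0,0) rectangle (1,1);
    \filldraw[fill=gray!25] (.2,0)--(1,0)--(1,.8)--(.8,1)--(0,1)--(0,.2)--cycle;
    \draw[dashed] (1,0)--(0,1);
    \node at (.5,-.2) {$K_{\{2\}}$};
  \end{scope}
  \begin{scope}[xshift=4.5cm]
    \draw[dotted] (0,0) rectangle (1,1);
    \filldraw[fill=gray!25]
      (.2,0)--(.8,0)--(1,.2)--(1,.8)--(.8,1)--(.2,1)--(0,.8)--(0,.2)--cycle;
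    \draw[dashed] (0,0)--(1,1) (1,0)--(0,1);
    \node at (.5,-.2) {$K_{\{1,2\}}$};
  \end{scope}
\end{tikzpicture}
\caption{The square, shrunk toward its diagonals.}\label{fig:square}
\end{figure}

Give $K_J$ the weight $(-1)^{|J|}/(1-\eps|J|)$. The weighted sum of the areas is
\[
  1-2\,\frac{1-\eps^2}{1-\eps}+\frac{1-2\eps^2}{1-2\eps}
  =\frac{2\eps^2}{1-2\eps}=\eps^2\MV(Q_1,Q_2)+O(\eps^3).
\]
Now add the weights point by point instead. On the octagon all four occur, and
their sum is $2!\,\eps^2+O(\eps^3)$. In a corner two occur, and they cancel up
to $O(\eps)$. The corners have area $O(\eps^2)$, so the total is
$2!\,\eps^2\vol_2(Q)+O(\eps^3)$. The general proof is this same double count.

\section{Preliminaries}\label{sec:prelim}

Polytopes and faces are nonempty, and a polytope is a face of itself. We write
$[n]=\{1,\dots,n\}$, and $\mathbf e_J\in\{0,1\}^n$ is the indicator vector of
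$J\subseteq[n]$. Throughout, $\eps\in(0,\frac1{2n})$ is sufficiently small, and
the constants in $O(\cdot)$ depend only on the polytopes.

The one result that we quote is the theorem of Minkowski that underlies the
definition of mixed volume \cite[Theorem~5.1.7]{Schneider}: \emph{for polytopes
$P_1,\dots,P_r\subset\R^n$, the volume of $t_1P_1+\dots+t_rP_r$ is a homogeneous
polynomial of degree $n$ in $t_1,\dots,t_r\ge0$.}

We also use two finite difference identities. If $f(t_1,\dots,t_n)$ is a
polynomial of degree at most $n$, then
\begin{equation}\label{eq:diff1}
  \sum_{J\subseteq[n]}(-1)^{n-|J|}f(\eps\mathbf e_J)
  =\eps^n\cdot(\text{coefficient of }t_1\cdots t_n\text{ in }f),
\end{equation}
because every other monomial omits some $t_i$ and so cancels between $J$ and
$J\cup\{i\}$. If $|M|=m$ and $z+m\eps<1$, then induction on $m$ gives
\begin{equation}\label{eq:diff2}
  \sum_{J\subseteq M}\frac{(-1)^{m-|J|}}{1-z-\eps|J|}
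  =\frac{m!\,\eps^m}{(1-z)(1-z-\eps)\cdots(1-z-m\eps)}.
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

We first turn Chen's three conditions into a single inequality.

\begin{lemma}\label{lem:count}
Under the hypotheses of Theorem~\ref{thm:b}, every proper face $F$ of $Q$
satisfies $|I(F)|>\dim F$.
\end{lemma}

\begin{proof}
We use induction on $\dim F$. A vertex of $Q$ belongs to some $S_i$, so let
$\dim F>0$. In case (A), $|I(F)|=n>\dim F$. In case (B), choose a facet $G$ of
$F$ that avoids the single point of $F\cap S_i$. Then
$|I(F)|\ge|I(G)|+1>\dim G+1=\dim F$. In case (C), the coordinate subspace
contains all vertices of $F$, so $F$ is its own projection and $\dim F<|I(F)|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:main}]
For $J\subseteq[n]$ and $x\in Q$, define
\begin{equation}\label{eq:w}
  K_J=(1-\eps|J|)\,Q+\eps\sum_{j\in J}Q_j\ \subseteq\ Q,
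  \qquad
  w(x)=\sum_{J\,:\,x\in K_J}\frac{(-1)^{n-|J|}}{1-\eps|J|}.
\end{equation}
We compute $\int_Qw$ in two ways.

\smallskip\noindent\emph{Step 1: integrating term by term.}
By Minkowski's theorem,
\[
  \vol_n(sQ+t_1Q_1+\dots+t_nQ_n)=v(t)+s\,p(s,t),
\]
where $v(t)=\vol_n(t_1Q_1+\dots+t_nQ_n)$ and $p$ is a polynomial of degree less
than $n$. Put $s=1-\sum_it_i$, divide by $s$, and evaluate at
$t=\eps\mathbf e_J$. There $v(t)=O(\eps^n)$ and $1/s=1+O(\eps)$, so
\[
  \frac{\vol_n(K_J)}{1-\eps|J|}=f(\eps\mathbf e_J)+O(\eps^{n+1}),
  \qquad\text{where }\ f(t)=v(t)+p\bigl(1-\textstyle\sum_it_i,\,t\bigr).
\]
The polynomials $f$ and $v$ differ only in degrees below $n$. Hence
\eqref{eq:diff1} gives
\begin{equation}\label{eq:integral}
  \int_Qw=\eps^n\MV(Q_1,\dots,Q_n)+O(\eps^{n+1}).
\end{equation}

\smallskip\noindent\emph{Step 2: assigning each point to a nearby face.}
Write $Q=\{x\mid\ell_1(x)\ge0,\dots,\ell_r(x)\ge0\}$ with affine functions
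$\ell_k$, scaled so that $\ell_k\le1/n$ on $Q$. Call $\ell_k$ \emph{small at}
$x\in Q$ if $\ell_k(x)<\eps$. Let $F(x)$ be the set of common zeros in $Q$ of
the functions that are small at $x$.

Express $x$ as a convex combination of the vertices of $Q$. A vertex
$a\notin F(x)$ has $\ell_k(a)>0$ for some $\ell_k$ that is small at $x$, so its
coefficient is less than $\eps/\ell_k(a)=O(\eps)$. Thus $F(x)$ is nonempty,
hence a face, and $x$ lies within distance $O(\eps)$ of it. The regions
$R_F=\{x\in Q\mid F(x)=F\}$, one for each face $F$, therefore partition $Q$, and
\begin{equation}\label{eq:volume}
  \vol_n(R_F)=O(\eps^{\,n-\dim F}).
\end{equation}

\smallskip\noindent\emph{Step 3: cancellation.}
A point $x$ lies in $K_J$ exactly when there are points $q_j\in Q_j$, $j\in J$,
for which the affine combination $(x-\eps\sum_{j\in J}q_j)/(1-\eps|J|)$ lies in
$Q$, that is,
\begin{equation}\label{eq:member}
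  \ell_k(x)\ \ge\ \eps\sum_{j\in J}\ell_k(q_j)\qquad\text{for all }k.
\end{equation}
The right side never exceeds $\eps$, so only the $\ell_k$ that are small at $x$
matter. Let $x\in R_F$ and $M_F=\{i\mid Q_i\cap F\neq\varnothing\}$. Deleting an
index from $J$ preserves \eqref{eq:member}, since the summands are nonnegative.
So does inserting an index $i\in M_F$, since we may take $q_i\in Q_i\cap F$,
where all the small $\ell_k$ vanish. Therefore
\begin{equation}\label{eq:local}
  x\in K_J\iff x\in K_{J\setminus M_F}\qquad\text{for }x\in R_F.
\end{equation}
Group the terms of $w(x)$ according to $J\setminus M_F$. By \eqref{eq:local},
each group is, up to sign, the sum \eqref{eq:diff2} with $M=M_F$ and
$z=\eps|J\setminus M_F|$. So $w=O(\eps^{|M_F|})$ on $R_F$, and \eqref{eq:volume}
gives
\begin{equation}\label{eq:face}
  \int_{R_F}w=O\bigl(\eps^{\,n+|M_F|-\dim F}\bigr).
\end{equation}

By hypothesis, this is $O(\eps^{n+1})$ for every proper face $F$. For $F=Q$ we
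have $M_F=[n]$ and $x\in K_\varnothing=Q$, so there is exactly one group, and
\eqref{eq:diff2} gives $w=n!\,\eps^n+O(\eps^{n+1})$ on $R_Q$. Since
$\vol_n(R_Q)=\vol_n(Q)+O(\eps)$ by \eqref{eq:volume}, summing over all faces
yields
\[
  \int_Qw=\eps^n\,n!\vol_n(Q)+O(\eps^{n+1}).
\]
Compare this with \eqref{eq:integral}, divide by $\eps^n$, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:a} and~\ref{thm:b}]
The face $Q$ itself always has property (A), so Theorem~\ref{thm:a} is a special
case of Theorem~\ref{thm:b}. To prove the latter, put $Q_i=\conv S_i$. If
$\dim Q<n$, then both sides of \eqref{eq:main} vanish, because
$\sum_it_iQ_i\subseteq(\sum_it_i)Q$. If $\dim Q=n$, then Lemma~\ref{lem:count}
supplies the hypothesis of Proposition~\ref{pro:main}.
\end{proof}

\section{Extension to semi-mixed types}\label{sec:semi}

The hypothesis of Proposition~\ref{pro:main} was not used until after
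\eqref{eq:face}. The same estimates therefore apply when only some of the
polytopes are merged.

\begin{proposition}\label{pro:semi}
Let $1\le k\le n$, and let $Q_1,\dots,Q_k$ be polytopes contained in a polytope
$Q\subset\R^n$. Suppose that each face $F$ of $Q$ meets either all of them or
more than $\dim F$ of them. Then, for all polytopes
$Q_{k+1},\dots,Q_n\subset\R^n$,
\[
  \MV(Q_1,\dots,Q_k,Q_{k+1},\dots,Q_n)=\MV(Q,\dots,Q,Q_{k+1},\dots,Q_n).
\]
\end{proposition}

\begin{proof}
First let $\dim Q=n$. Translating and dilating $Q_{k+1},\dots,Q_n$ multiplies
both sides by the same positive number, so we may assume that they lie in $Q$.
Let $w$ and $w'$ be the functions \eqref{eq:w} of the two tuples. If $F$ meets
all of $Q_1,\dots,Q_k$, then $w=w'$ on $R_F$ by \eqref{eq:local}. Over any other
$R_F$, both integrals are $O(\eps^{n+1})$ by \eqref{eq:face}. The claim now
follows from \eqref{eq:integral}.

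Next let $d=\dim Q<n$. Translate $Q,Q_1,\dots,Q_k$ together into a linear
subspace $E$ of dimension $d$. Fix $t_{k+1},\dots,t_n\ge0$, and put
$L=\sum_{i>k}t_iQ_i$ and $L_y=(L-y)\cap E$. Then
\[
  \vol_n\Bigl(\sum_{i\le k}t_iQ_i+L\Bigr)
  =\int\vol_d\Bigl(\sum_{i\le k}t_iQ_i+L_y\Bigr)\,dy,
\]
where $y$ runs over the points of $E^\perp$ with $L_y\ne\varnothing$. The
coefficient of $t_1\cdots t_k$ in the integrand is zero if $k>d$. Otherwise it
is $\MV(Q_1,\dots,Q_k,L_y,\dots,L_y)/(d-k)!$, computed in $E$. By the first
case, it does not change when $Q_1,\dots,Q_k$ are replaced by $Q$. Integrate
over $y$, and then take the coefficient of $t_{k+1}\cdots t_n$.
\end{proof}

\begin{corollary}[Chen]
Let $n$ nonempty finite subsets of $\R^n$ be arranged in groups
$S_{i,1},\dots,S_{i,k_i}$, $i=1,\dots,m$, and put
$\tilde Q_i=\conv(S_{i,1}\cup\dots\cup S_{i,k_i})$. Suppose that, for each $i$,
any face of $\tilde Q_i$ containing two points of one $S_{i,j}$ meets every set
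of the $i$-th group. Then the mixed volume of the polytopes $\conv S_{i,j}$ is
unchanged when each $\conv S_{i,j}$ is replaced by $\tilde Q_i$.
\end{corollary}

\begin{proof}
A face $F$ of $\tilde Q_i$ that misses a set of the $i$-th group contains at
most one point of each $S_{i,j}$. It has more than $\dim F$ vertices, so it
meets more than $\dim F$ of these sets. Apply Proposition~\ref{pro:semi} to one
group after another.
\end{proof}

\section{Concluding remarks}

The proof rests on one geometric fact: shrinking $Q$ toward $Q_i$ has no effect
on the region belonging to a face that $Q_i$ meets. Each such polytope
contributes one finite difference, and hence one factor of $\eps$. The shape of
$Q_i$ plays no other role, and the proof of Proposition~\ref{pro:main} applies
verbatim to nonempty compact convex subsets of the polytope $Q$. The count of
powers of $\eps$ also gives the exact threshold. By the converse part of
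\cite[Corollary~3.7]{BS}, which we have neither used nor reproved, the equality
fails for an $n$-dimensional $Q$ whenever some proper face $F$ has
$|M_F|\le\dim F$.

\end{document}
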